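\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{A short proof of the law of the iterated logarithm for $k/2$--permanental processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u(x,y)$ be the continuous potential density of a symmetric transient Markov process on an open set $T\subseteq\R$, and let $f$ and $g$ be finite excessive functions. Let $X_{k/2}$ be a $k/2$--permanental process with kernel
\[
u(x,y)+g(x)f(y),\qquad x,y\in T.
\]
For killed L\'evy processes and diffusions, and under smoothness conditions on $f$, $g$ and $u$, Marcus and Rosen proved that
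\[
\limsup_{x\to0}\frac{|X_{k/2}(d+x)-X_{k/2}(d)|}{(2\sigma^2(d+x,d)\log\log 1/|x|)^{1/2}}=\big(2X_{k/2}(d)\big)^{1/2}\qquad a.s.,
\]
where $\sigma^2(x,y)=u(x,x)+u(y,y)-2u(x,y)$.

We give a short proof. It consists in showing that, near $d$, the law of $X_{k/2}$ has the same null sets as the law of the chi--square process with kernel $u$. This gives the upper and lower bounds together, in all their cases, and requires no smoothness of $f$ or $g$.
\end{abstract}

\section{Introduction}\label{sec-1}

Let $\alpha>0$. A non-negative process $X_\alpha=\{X_\alpha(x),x\in T\}$ is called $\alpha$--permanental with kernel $K(x,y)$ if, for all $x_1,\dots,x_n\in T$ and $s_1,\dots,s_n\ge0$,
\begin{equation}\label{def}
E\Big(e^{-\sum_{i=1}^n s_iX_\alpha(x_i)}\Big)=|I+KS|^{-\alpha}.
\end{equation}
Here $K=\{K(x_i,x_j)\}$, $S=\mathrm{diag}(s_1,\dots,s_n)$, and $|\cdot|$ is the determinant.

The basic example comes from a mean zero Gaussian process $\eta$ with covariance $u$. If $\eta_1,\dots,\eta_k$ are independent copies of $\eta$, the chi--square process
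\begin{equation}\label{chi}
Y_{k/2}(x)=\frac12\sum_{i=1}^k\eta_i^2(x),\qquad x\in T,
\end{equation}
is $k/2$--permanental with kernel $u$. Its local behavior can be read off from that of $\eta$. Eisenbaum and Kaspi \cite{EK} showed that potential densities of transient Markov processes are also kernels of permanental processes, whether or not they are symmetric. For such kernels there is in general no representation like (\ref{chi}).

Throughout this paper $Z$ is a symmetric transient Borel right process whose state space $T$ is an open subset of $\R$. We assume that $Z$ has a finite, continuous, symmetric potential density $u(x,y)$ with respect to a $\sigma$--finite measure. Such a function is a covariance, \cite[Lemma 3.3.3]{book}, and $\eta$ and $Y_{k/2}$ always refer to this covariance. Set
\begin{equation}
\sigma^2(x,y)=E(\eta(x)-\eta(y))^2=u(x,x)+u(y,y)-2u(x,y).
\end{equation}
A function $h\ge0$ is excessive if $E^xh(Z_t)\uparrow h(x)$ as $t\downarrow0$, for every $x\in T$. Given finite excessive functions $f$ and $g$ and an integer $k\ge1$, we write $X_{k/2}$ for a $k/2$--permanental process with kernel
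\begin{equation}\label{kernel}
u_{g,f}(x,y)=u(x,y)+g(x)f(y),\qquad x,y\in T.
\end{equation}
(Its existence is part of \cite[Theorem 1.1]{MRLIL}, and also follows from the argument in Section \ref{sec-2}.) We prove the following law of the iterated logarithm (LIL).

\begin{theorem}\label{theo-LIL}
Let $d\in T$. Suppose that
\begin{equation}\label{hyp}
\sigma^2(x,y)\sim\vf(|x-y|)\qquad\text{as }x,y\to d,\ x\ne y,
\end{equation}
where $\vf$ is regularly varying at $0$ with index $r>0$. Then for all finite excessive functions $f$ and $g$ and all integers $k\ge1$, $X_{k/2}$ has a version that is continuous in a neighborhood of $d$, and for this version
\begin{equation}\label{LIL}
\limsup_{x\to0}\frac{|X_{k/2}(d+x)-X_{k/2}(d)|}{(2\vf(|x|)\log\log1/|x|)^{1/2}}=\big(2X_{k/2}(d)\big)^{1/2}\qquad a.s.
\end{equation}
The same is true with $x\downarrow0$ or $x\uparrow0$ in place of $x\to0$.
\end{theorem}

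Marcus and Rosen \cite{MRLIL} obtain (\ref{LIL}) for six families of potential densities. Three come from a symmetric L\'evy process whose exponent $\psi$ satisfies $1/(1+\psi)\in L^1(\R)$. Put
\begin{align}
u^\beta(x,y)&=\frac1\pi\int_0^\infty\frac{\cos\lambda(x-y)}{\beta+\psi(\lambda)}\,d\lambda,\qquad\beta>0,\\
(\sigma^\beta)^2(x)&=\frac2\pi\int_0^\infty\frac{1-\cos\lambda x}{\beta+\psi(\lambda)}\,d\lambda,\qquad\beta\ge0,\\
u^{(0)}(x,y)&=\tfrac12\big((\sigma^0)^2(x)+(\sigma^0)^2(y)-(\sigma^0)^2(x-y)\big).
\end{align}
The densities $u^\beta$ and $u^{(0)}$ correspond to killing at an independent exponential time and to killing on hitting $0$, respectively.

The other three come from a diffusion. For it the same two ways of killing give
\begin{equation}
\widetilde u^\beta(x,y)=p(x\wedge y)\,q(x\vee y)\qquad\text{and}\qquad\widetilde u_{T_0}(x,y)=s(x)\wedge s(y).
\end{equation}
Here $p,q\in C^2(\R)$ are positive and strictly convex, $p$ is increasing, $q$ is decreasing, and $s\in C^2(0,\infty)$ is positive and strictly increasing. Set
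\begin{equation}
\tau(d)=\widetilde u^\beta(d,d)\,\big(\log (p/q)\big)'(d)=p'(d)q(d)-p(d)q'(d).
\end{equation}
Finally, $v^\beta$ and $\widetilde v^\beta$ are the densities obtained by killing in both ways. They are given by
\begin{equation}\label{kill}
v(x,y)=u(x,y)-\frac{u(x,0)u(0,y)}{u(0,0)},
\end{equation}
with $u=u^\beta$ and $u=\widetilde u^\beta$, respectively.

\begin{theorem}\label{theo-six}
Suppose that the state space and potential density of $Z$ are as in one of the following rows, and let $d\in T$.
\[
\begin{array}{c|c|c|c|l}
&T&u&\vf(x)&\text{statement in \cite{MRLIL}}\\ \hline
1&\R&u^\beta&(\sigma^\beta)^2(x)&\text{Theorem 1.2, I and II}\\
2&\R-\{0\}&v^\beta&(\sigma^\beta)^2(x)&\text{Theorem 1.3, I and II}\\
3&\R-\{0\}&u^{(0)}&(\sigma^0)^2(x)&\text{Theorem 1.4, I and II}\\
4&\R&\widetilde u^\beta&\tau(d)\,x&\text{Theorem 1.5, a}\\
5&(0,\infty)&\widetilde v^\beta&\tau(d)\,x&\text{Theorem 1.5, b}\\
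6&(0,\infty)&\widetilde u_{T_0}&s'(d)\,x&\text{Theorem 1.5, c}
\end{array}
\]
In rows 1--3 assume that $\vf$ is regularly varying at $0$ with positive index. In row 6 assume that $s'(d)\neq0$, as is necessary for (\ref{LIL}) to have a meaning. Then the conclusions of Theorem \ref{theo-LIL} hold for all finite excessive functions $f$ and $g$ and all integers $k\ge1$.
\end{theorem}

This contains Theorems 1.2--1.5 of \cite{MRLIL}, which have further hypotheses. There $f$ and $g$ are $C^1$ near $d$ and $\vf(x)\ge x(\log1/x)^{1+\delta}$ near $0$ for some $\delta>0$, or else $f$ and $g$ are $C^2$ near $d$ and, as a rule, $f'(d)=g'(d)=0$. In rows 2 and 3 there are also conditions on $\vf$ away from $0$. None of these is needed here.

The permanental process enters the proof only through the next theorem.

\begin{theorem}\label{theo-comp}
Let $\Delta\subset T$ be a compact interval that contains $d$ and on which $u(d,\cdot)>0$. Set
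\begin{equation}\label{M}
M=\Big(\frac{f(d)+g(d)}{\min_{x\in\Delta}u(d,x)}\Big)^2\max_{x,y\in\Delta}u(x,y),
\end{equation}
and let $\gamma$ be a gamma random variable with $Ee^{-\lambda\gamma}=(1+\lambda)^{-k/2}$. Then for every set $B$ in the product $\sigma$--algebra of $\R^\Delta$,
\begin{equation}\label{comp}
\frac{P(Y_{k/2}\in B)}{(1+M)^{k/2}}\le P(X_{k/2}\in B)\le E\min\Big\{1,\;e^{M\gamma}P(Y_{k/2}\in B)^{1/2}\Big\}.
\end{equation}
In particular, the laws of $X_{k/2}$ and $Y_{k/2}$ on $\Delta$ have the same null sets.
\end{theorem}

The proof in \cite{MRLIL} takes the upper bound in (\ref{LIL}) from \cite{MRejp}. For the lower bound it follows a method begun in \cite{MROU}. The process is sampled on a geometric grid, the inverse of its kernel is symmetrized, and an inequality from \cite{MRHD} is applied. One must then show that a ratio of determinants tends to $1$. This takes detailed estimates on the entries of inverse covariance matrices, and it is the source of the conditions on $f'$ and $g'$. To obtain (\ref{comp}) we need only know that one quadratic form is bounded, and that takes two lines.

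We are not aware of another proof of the permanental LIL. The later papers \cite{FMR,FR26} go around it, and reach the local times of rebirthed Markov processes directly by transferring almost sure events from squares of shifted Gaussian processes. That is close in spirit to what is done here. We do not repeat the applications to local times in \cite{MRLIL}.

Several of our ingredients are known. Lemma \ref{lem-matrix} is the familiar $M$--matrix property of potential densities; see \cite[Chapter 13]{book} and the proof of \cite[Theorem 1.1]{MRLIL}. The variable $\gamma$ is the value of the permanental process at the extra point that is adjoined to $T$ in \cite{MRejp,MRLIL}. Formula (\ref{mix}) below is an analytic form of the splitting of a loop soup into the loops that visit a point and those that do not; see \cite{LeJan,FR}. Positive random translations are related to changes of measure in the isomorphism theorems of Dynkin and Eisenbaum, \cite[Chapter 8]{book}, and in general form by Rosi\'nski \cite{Ros}. The results of Section \ref{sec-3} are essentially known, \cite[Chapter 7]{book} and \cite{MRchi}, and Slepian's lemma is used there as it is in \cite{MRLIL}. What we add is the domination (\ref{dom}) and its consequence, Theorem \ref{theo-comp}.

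Theorem \ref{theo-comp} is proved in Section \ref{sec-2}, the LIL for chi--square processes in Section \ref{sec-3}, and Theorems \ref{theo-LIL} and \ref{theo-six} in Section \ref{sec-4}. The only results quoted without proof are textbook facts, which are stated where they are used.

\section{Comparing permanental processes to chi--square processes}\label{sec-2}

We use two standard properties of $Z$.
\begin{itemize}
\item Each $y\in T$ has a local time $L^y$. This is a continuous additive functional that vanishes until $Z$ hits $y$, is $P^y$--almost surely strictly positive at all positive times, and satisfies $E^xL^y_\infty=u(x,y)$. See \cite[Section 3.6]{book}.
\item If $h$ is finite and excessive, $h(Z_t)$ is a right continuous supermartingale, so that $E^x(h(Z_V);V<\infty)\le h(x)$ for all stopping times $V$. See \cite{Sharpe}.
\end{itemize}

Fix a set $F=\{x_1,\dots,x_n\}$ of distinct points of $T$ and let $U=\{u(x_i,x_j)\}$. A function on $T$ is identified with the column vector of its values on $F$. Inequalities between vectors or matrices hold entry by entry.

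Let $\LL$ be the class of Laplace transforms of finite positive measures on $[0,\infty)^n$, regarded as functions of $s=(s_1,\dots,s_n)$. This class is closed under products. It is also closed under countable sums with non-negative coefficients, provided they converge at $s=0$. Hence
\begin{equation}\label{exp}
\Psi\in\LL\quad\Longrightarrow\quad e^{\Psi}-1\in\LL.
\end{equation}

\begin{lemma}\label{lem-matrix}
There is a substochastic matrix $H$ with zero diagonal, and a diagonal matrix $D$ with strictly positive diagonal, such that
\begin{equation}\label{UDH}
U=D+HU.
\end{equation}
Moreover, $U$ is invertible and:
\begin{itemize}
\item[(i)] $U^{-1}h\ge0$ for every finite excessive function $h$;
\item[(ii)] every entry of $R=R(s):=(U^{-1}+S)^{-1}$ belongs to $\LL$.
\end{itemize}
\end{lemma}

\Proof Let $T_i$ be the hitting time of $F-\{x_i\}$, and set
\[
H_{ij}=P^{x_i}(T_i<\infty,\ Z_{T_i}=x_j),\qquad D_{ij}=E^{x_i}L^{x_j}_{T_i}.
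\]
Then $D_{ij}=0$ for $j\neq i$. Since the paths are right continuous, $H_{ii}=0$, and $T_i>0$ almost surely under $P^{x_i}$, so that $D_{ii}>0$. The strong Markov property at $T_i$, applied to $u(x_i,x_j)=E^{x_i}L^{x_j}_\infty$, gives (\ref{UDH}). Thus $U^{-1}=D^{-1}(I-H)$. Optional stopping at $T_i$ gives $Hh\le h$, and (i) follows.

Iterating (\ref{UDH}) shows that $\sum_{m\ge0}H^mD\le U$. Let $Q=(I+DS)^{-1}$. Then $0\le QH\le H$ and $U^{-1}+S=(QD)^{-1}(I-QH)$. Therefore
\[
R=\sum_{m\ge0}(QH)^mQD,
\]
and the series converges for all $s\ge0$. The non-zero entries of $Q$ are $(1+D_{ii}s_i)^{-1}$, which are Laplace transforms of exponential laws. This proves (ii).\qed

\noindent{\bf Proof of Theorem \ref{theo-comp}.} Write $X$ and $Y$ for the restrictions of $X_{k/2}$ and $Y_{k/2}$ to $F$, and let $\Lambda=|I+US|^{-k/2}$ be the Laplace transform of $Y$. Set
\[
a=U^{-1}f,\qquad b=U^{-1}g,\qquad c=a+b,\qquad\rho=a^{T}Ub.
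\]
By Lemma \ref{lem-matrix}, $a,b\ge0$, and $a^TRa$, $a^TRb$ and $b^TRb$ are all in $\LL$.

\medskip\noindent{\it Step 1. The law of $X$ as a mixture.} Since $R=(I+US)^{-1}U$, we have $US(I+US)^{-1}U=U-R$. The formula for the determinant of a rank one perturbation now gives
\begin{align*}
|I+(U+gf^T)S|&=|I+US|\,\big(1+f^TS(I+US)^{-1}g\big)\\
&=|I+US|\,\big(1+\rho-a^TRb\big).
\end{align*}
For $t\ge0$ let $\mu_t$ be the positive measure with Laplace transform $\Lambda\,e^{t\,a^TRb}$. It exists by (\ref{exp}), it is given by a power series in $t$, and it has mass $e^{t\rho}$ because $R(0)=U$. Since $a^TRb\le\rho$,
\[
|I+(U+gf^T)S|^{-k/2}=\Lambda\,E\Big(e^{-\gamma(\rho-a^TRb)}\Big).
\]
Thus the left-hand side is the Laplace transform of a probability measure, and for Borel sets $B\subseteq\R^n$,
\begin{equation}\label{mix}
P(X\in B)=E\big(e^{-\gamma\rho}\mu_\gamma(B)\big).
\end{equation}

\medskip\noindent{\it Step 2. Domination.} We claim that
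\begin{equation}\label{dom}
P(Y\in B)\le\mu_t(B)\le E\Big(e^{\sqrt t\,c^T\eta_1};\,Y\in B\Big),
\end{equation}
where $\eta_1$ is the first Gaussian process in (\ref{chi}), restricted to $F$. Completing the square in the Gaussian density shows that
\[
E\Big(e^{\sqrt t\,c^T\eta_1-\eta_1^TS\eta_1/2}\Big)=|I+US|^{-1/2}e^{t\,c^TRc/2}.
\]
As $R$ is symmetric, the three measures in (\ref{dom}) therefore have the Laplace transforms
\[
\Lambda,\qquad\Lambda\,e^{t\,a^TRb},\qquad\Lambda\,e^{t\,a^TRb}\,e^{t(a^TRa+b^TRb)/2}.
\]
By (\ref{exp}), the second minus the first and the third minus the second are in $\LL$. A finite measure is determined by its Laplace transform, so (\ref{dom}) follows.

By the Cauchy--Schwarz inequality the last term in (\ref{dom}) is at most $e^{t\,c^TUc}P(Y\in B)^{1/2}$. Since $e^{-t\rho}\mu_t$ is a probability measure, we get
\begin{equation}\label{two}
e^{-t\rho}P(Y\in B)\le e^{-t\rho}\mu_t(B)\le\min\Big\{1,\;e^{t\,c^TUc}P(Y\in B)^{1/2}\Big\}.
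\end{equation}

\medskip\noindent{\it Step 3. A bound that does not depend on $F$.} Suppose that $d\in F\subset\Delta$. Because $c\ge0$ and $Uc=f+g$,
\[
f(d)+g(d)=\sum_iu(d,x_i)c_i\ge\min_{x\in\Delta}u(d,x)\sum_ic_i.
\]
Consequently,
\[
0\le\rho\le c^TUc\le\Big(\sum_ic_i\Big)^2\max_{x,y\in\Delta}u(x,y)\le M.
\]
Put $t=\gamma$ in (\ref{two}), take expectations and use (\ref{mix}). This gives (\ref{comp}) for all cylinder sets $B$. Each of the three terms in (\ref{comp}) is continuous along monotone sequences of sets, so the monotone class theorem completes the proof.\qed

We record one more consequence of (\ref{UDH}).

\begin{lemma}\label{lem-incr}
For all $x,y,z,z'\in T$,
\begin{equation}\label{incr1}
|u(z,x)-u(z,y)|\le\sigma^2(x,y)
\end{equation}
and
\begin{equation}\label{incr2}
\big|E(\eta(x)-\eta(y))(\eta(z)-\eta(z'))\big|\le\sigma^2(x,y).
\end{equation}
\end{lemma}

\Proof Let $x\ne y$ and set $w(z)=u(z,x)-u(z,y)$. With $F=\{x,y\}$, (\ref{UDH}) shows that $u(x,y)\le u(x,x)\wedge u(y,y)$, that is, $w(y)\le0\le w(x)$. With $F=\{z,x,y\}$, where $z\ne x,y$, it shows that $w(z)=H_{12}w(x)+H_{13}w(y)$. So $0$ and all the values of $w$ lie in the interval $[w(y),w(x)]$, which has length $\sigma^2(x,y)$. The left-hand sides of (\ref{incr1}) and (\ref{incr2}) are $|w(z)|$ and $|w(z)-w(z')|$.\qed

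\section{The LIL for chi--square processes}\label{sec-3}

In this section we assume (\ref{hyp}) and write
\[
\ell(x)=\big(2\vf(|x|)\log\log1/|x|\big)^{1/2}.
\]
Note that $\ell(x)\to0$ as $x\to0$. A regularly varying function with non-zero index is asymptotic to a monotone one, \cite[Theorem 1.5.3]{BGT}. Apply this to $x^{-r/2}\vf(x)$. Replacing $\vf$ by an asymptotically equivalent function, we may assume that for all small $h$,
\begin{equation}\label{mono}
\vf(\lambda h)\le\lambda^{r/2}\vf(h),\qquad0<\lambda\le1.
\end{equation}

We use three classical facts about mean zero Gaussian processes; see \cite[Sections 1.3, 2.1 and 2.2]{AT}.
\begin{itemize}
\item (Dudley) If $G(0)=0$ and $E(G(\lambda)-G(\lambda'))^2\le2|\lambda-\lambda'|^\kappa$ on $[0,1]$, with $\kappa>0$, then $G$ has a continuous version, and $E\sup|G|$ is bounded by a constant that depends only on $\kappa$.
\item (Borell, Tsirelson, Ibragimov and Sudakov) If $G$ is continuous on $[0,1]$ and $\sup EG^2\le v$, then $P(\sup|G|>E\sup|G|+t)\le e^{-t^2/(2v)}$ for all $t>0$.
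\item (Slepian) If $E\zeta_j^2=E\widetilde\zeta_j^{\,2}$ and $E\zeta_i\zeta_j\le E\widetilde\zeta_i\widetilde\zeta_j$ for all $i,j$ in a finite set, then $P(\max_j\zeta_j>t)\ge P(\max_j\widetilde\zeta_j>t)$ for all $t$.
\end{itemize}

\begin{lemma}\label{lem-gauss}
The process $\eta$ has a version that is continuous near $d$, and
\begin{equation}\label{gauss}
\limsup_{x\downarrow0}\frac{|\eta(d+x)-\eta(d)|}{\ell(x)}=\limsup_{x\uparrow0}\frac{|\eta(d+x)-\eta(d)|}{\ell(x)}=1\qquad a.s.
\end{equation}
\end{lemma}

\Proof The two sides of $d$ are treated in the same way, so we take $x>0$. Let $\xi(x)=\eta(d+x)-\eta(d)$ and $0<\ep<1$.

For the upper bound consider $G_h(\lambda)=\xi(\lambda h)/\vf^{1/2}(h)$, $\lambda\in[0,1]$. By (\ref{hyp}) and (\ref{mono}), for all small $h$,
\[
E(G_h(\lambda)-G_h(\lambda'))^2\le(1+\ep)|\lambda-\lambda'|^{r/2}.
\]
Dudley's theorem gives the continuity, and shows that $E\sup|G_h|\le C$ with $C$ independent of $h$. The second fact, with $v=1+\ep$, then gives
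\[
P\Big(\sup_{0\le x\le h}|\xi(x)|>C\vf^{1/2}(h)+(1+\ep)\ell(h)\Big)\le(\log1/h)^{-(1+\ep)}.
\]
This is summable along $h=\theta^n$ for any $0<\theta<1$. Also $\vf^{1/2}(h)=o(\ell(h))$, and $\ell(\theta^n)\le(\theta^{-r/2}+o(1))\ell(x)$ uniformly for $\theta^{n+1}\le x\le\theta^n$. By the Borel--Cantelli lemma the $\limsup$ is at most $(1+\ep)\theta^{-r/2}$ almost surely. Let $\ep\downarrow0$ and $\theta\uparrow1$.

For the lower bound choose $\theta>0$ with $2\theta^{r/4}\le\ep$. Set $\sigma_j=\sigma(d+\theta^j,d)$ and $\zeta_j=\xi(\theta^j)/\sigma_j$. By (\ref{incr2}), (\ref{hyp}) and (\ref{mono}), for all large $i$ and all $j>i$,
\[
E\zeta_i\zeta_j\le\sigma_j/\sigma_i\le2\theta^{r/4}\le\ep.
\]
Let $N_0,N_1,\dots$ be independent standard normal random variables and put $t_n=(1-\ep)(2\log n)^{1/2}$. By Slepian's lemma, for large $n$,
\[
P\Big(\max_{n<j\le2n}\zeta_j>t_n\Big)\ge P\Big(\ep^{1/2}N_0+(1-\ep)^{1/2}\max_{1\le j\le n}N_j>t_n\Big).
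\]
The right-hand side tends to $1$, because $\max_{1\le j\le n}N_j/(2\log n)^{1/2}\to1$ in probability. Hence, almost surely, the event on the left occurs for infinitely many $n$. Since $\ell(\theta^j)\sim\sigma_j(2\log n)^{1/2}$ uniformly for $n<j\le2n$, the $\limsup$ is at least $1-\ep$ almost surely.\qed

\begin{lemma}\label{lem-chi}
The conclusions of Theorem \ref{theo-LIL} hold for $Y_{k/2}$.
\end{lemma}

\Proof Take $\vec\eta=(\eta_1,\dots,\eta_k)$ to be continuous near $d$, and let $\vec\xi(x)=\vec\eta(d+x)-\vec\eta(d)$. For $v\in\R^k$ define
\[
\Phi(v)=\limsup\frac{|v\cdot\vec\xi(x)|}{\ell(x)},
\]
where the $\limsup$ is taken in any one of the three senses in Theorem \ref{theo-LIL}. For fixed $v$ the process $v\cdot\vec\eta$ has the law of $\|v\|_2\,\eta$. By Lemma \ref{lem-gauss}, almost surely, $\Phi(v)=\|v\|_2$ for all $v\in\mathbb Q^k$. On this event $\Phi$ is a finite seminorm on $\R^k$ and hence is continuous. So $\Phi(v)=\|v\|_2$ for every $v\in\R^k$, and in particular for $v=\vec\eta(d)$. Now
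\[
Y_{k/2}(d+x)-Y_{k/2}(d)=\vec\eta(d)\cdot\vec\xi(x)+\tfrac12\|\vec\xi(x)\|_2^2,
\]
and the last term is $O(\ell^2(x))=o(\ell(x))$. Since $\|\vec\eta(d)\|_2=(2Y_{k/2}(d))^{1/2}$, the lemma follows.\qed

\section{Proofs of Theorems \ref{theo-LIL} and \ref{theo-six}}\label{sec-4}

\noindent{\bf Proof of Theorem \ref{theo-LIL}.} By (\ref{UDH}), $u(d,d)>0$. Choose $\Delta=[d-\delta,d+\delta]\subset T$ so small that $u(d,\cdot)>0$ on $\Delta$ and $Y_{k/2}$ is continuous on $\Delta$. By Theorem \ref{theo-comp}, a measurable set of paths on $\Delta$ that has probability one for $Y_{k/2}$ has probability one for $X_{k/2}$.

Let $\Delta_0$ be a countable dense subset of $\Delta$. It follows that $X_{k/2}$ is almost surely uniformly continuous on $\Delta_0$. It also follows that, for each $x\in\Delta$, almost surely $X_{k/2}(y)\to X_{k/2}(x)$ as $y\to x$ in $\Delta_0$. So the continuous extension from $\Delta_0$ is a version of $X_{k/2}$ on $\Delta$.

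The Borel sets of $C(\Delta)$ are generated by the coordinates. Therefore the laws of $X_{k/2}$ and $Y_{k/2}$ on $C(\Delta)$ have the same null sets. The functions that satisfy (\ref{LIL}), or either of its one-sided forms, make up a Borel subset of $C(\Delta)$. The theorem now follows from Lemma \ref{lem-chi}.\qed

\noindent{\bf Proof of Theorem \ref{theo-six}.} We only have to check (\ref{hyp}).

In rows 1 and 3, $\sigma^2(x,y)=\vf(|x-y|)$ exactly.

In row 4, for $x<y$,
\[
\sigma^2(x,y)=q(y)\big(p(y)-p(x)\big)-p(x)\big(q(y)-q(x)\big).
\]
By the mean value theorem this is asymptotic to $\tau(d)(y-x)$ as $x,y\to d$. Here $\tau(d)>0$, since $p'>0$ and $q'<0$ by strict convexity and monotonicity.

In row 6, $\sigma^2(x,y)=|s(x)-s(y)|\sim s'(d)|x-y|$ as $x,y\to d$.

Rows 2 and 5 are obtained from rows 1 and 4 by (\ref{kill}). Writing $\sigma_u^2$ and $\sigma_v^2$ for the increment variances of $u$ and $v$ in that formula, we have
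\[
\sigma_v^2(x,y)=\sigma_u^2(x,y)-\frac{(u(0,x)-u(0,y))^2}{u(0,0)}.
\]
By (\ref{incr1}) the term that is subtracted is at most $\sigma_u^4(x,y)/u(0,0)$. Hence $\sigma_v^2(x,y)\sim\sigma_u^2(x,y)$ as $x,y\to d$.\qed

\begin{remark}{\rm
Theorem \ref{theo-comp} does not use (\ref{hyp}), and it transfers every measurable almost sure property of $Y_{k/2}$ on $\Delta$ to $X_{k/2}$. In particular, the exact uniform moduli of continuity that are found for chi--square processes in \cite{MRchi} hold for $X_{k/2}$ whenever they hold for $Y_{k/2}$. A general transfer of local and uniform moduli is proposed as a goal in \cite[Section 1]{MROU}, and it is noted in \cite{FMR} that the method of \cite{MRLIL} does not reach the uniform ones.}
\end{remark}

\end{document}
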